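\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\Id}{\mathrm{Id}_4}
\newcommand{\Aqp}{I_{\bA,\qq,\pp}}
\newcommand{\Ap}{I_{\bA,\pp}}
\newcommand{\Abarqp}{I_{\bar{\bA},\qq,\pp}}
\newcommand{\Abarp}{I_{\bar{\bA},\pp}}
\newcommand{\sul}{s_{\mathrm{ultra}}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

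\title{A Zeroth Camera for the Pinhole Atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorems of Agarwal, Duff, Lieblich and Thomas on the triangulation and bundle adjustment ideals of $m$ pinhole cameras and $n$ world points. Regarding a world point as its own image in one more camera lets a single argument treat all four of their ideals. The proof needs no computer and no earlier theorem on determinantal or multiview ideals. It also produces a universal Gr\"obner basis for the ideal relating unknown cameras, one world point and its images, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pinhole camera} is a $3\times4$ matrix $A$ of rank three, taken up to scale. Its kernel is a point of $\PP^3$, the \emph{center}, and any other world point $q\in\PP^3$ has an image $p\sim Aq$ in $\PP^2$. For $m$ cameras $\bA=(A_1,\dots,A_m)$ and $n$ world points $\qq=(q_1,\dots,q_n)$, the images $\pp=(p_{ij})$ are given by the rational map
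\begin{equation}\label{eq:imaging}
(\PP^{11})^m\times(\PP^3)^n\dashrightarrow(\PP^2)^{mn},\qquad p_{ij}\sim A_iq_j .
\end{equation}
Let $\Aqp^{m,n}\subset\CC[\bA,\qq,\pp]$ be the vanishing ideal of the closure of its graph, and let $\Ap^{m,n}\subset\CC[\bA,\pp]$ be obtained by eliminating $\qq$. These are \emph{bundle adjustment ideals}. The same construction for a fixed camera arrangement $\bar\bA$ gives the \emph{triangulation ideals} $\Abarqp^{m,n}\subset\CC[\qq,\pp]$ and $\Abarp^{m,n}\subset\CC[\pp]$. (Remark~\ref{rem:fibers} describes their varieties as fibers.)

These four ideals form a square in the atlas of Agarwal, Duff, Lieblich and Thomas~\cite{ADLT}. The \textbf{main results} of that paper describe the square for all $m$ and $n$. They give generators and Gr\"obner bases for the triangulation ideals, and they express each bundle adjustment ideal as the saturation of an explicit ideal by minors of the cameras. Our aim is a simpler proof of these results, which are Theorems~\ref{thm:sum}--\ref{thm:sat} below, together with the theorems for $n=1$ on which they rest.

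\subsection{Earlier Work on the Square}
The difficulty lies in the case $n=1$. There, Aholt, Sturmfels and Thomas~\cite{AST} found a universal Gr\"obner basis of $\Abarp^{m,1}$ for generic cameras, and Agarwal, Pryhuber and Thomas~\cite{APT} found generators for cameras with distinct centers. Fixed matrices of arbitrary sizes were studied by Conca~\cite{Con}, Li~\cite{Li}, and Conca, De Negri and Gorla~\cite{CDG}.

For unknown cameras, \cite{ADLT} obtains $\Ap^{m,1}$ from Boocher's theorem on sparse determinantal ideals~\cite{Boo} through a chain of ideal quotients. It obtains $\Aqp^{m,1}$ from a Gr\"obner basis that is checked by computer for up to eight cameras and twelve monomial orders. Each candidate ideal must then be shown to be radical, to be saturated, and to have the right zero set.

The closest work to ours is that of Duff, Kendrick and Thomas~\cite{DKT}. They obtain universal Gr\"obner bases for the two ideals without $\qq$ from a criterion of Huang and Larson~\cite{HL}, and the idea of using that criterion here is theirs. They prove the criterion with Stanley--Reisner theory and multidegrees. They verify its hypothesis by classifying the facets of a simplicial complex, reducing by symmetry, computing a base case in \texttt{Macaulay2}, and inducting on $m$.

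\subsection{A Zeroth Camera}
Our proof has three ingredients.
\begin{enumerate}
\item We treat $q$ as its own image under $A_0=\Id$. The four ideals for $n=1$ then become instances of one ideal, defined as a kernel.
\item We prove the Huang--Larson criterion by counting lattice points in a box (Proposition~\ref{prop:criterion}).
\item We verify its hypothesis by linear algebra, for all $m$ and all four ideals at once (Theorem~\ref{thm:key}).
\end{enumerate}
What remains is two determinant expansions, a change of coordinates as in~\cite{APT}, and a passage from one point to $n$ points along the lines of~\cite{ADLT}. We use only the basics of Gr\"obner bases~\cite[Ch.~2]{CLO} and the Jacobian criterion: in characteristic zero, polynomials whose differentials are linearly independent at some point are algebraically independent.

The results correspond as follows.
\begin{center}
\begin{tabular}{lll}
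\toprule
 & In \cite{ADLT} & Here\\
\midrule
Unknown cameras, $n=1$ & Theorems 3.2, 5.1 & Theorem~\ref{thm:unknown}\\
Known cameras, $n=1$ & Theorems 4.1, 4.2, 6.2 & Theorem~\ref{thm:known}\\
All $n$ & Theorems 7.1, 7.2, 7.3 & Theorems~\ref{thm:sum}, \ref{thm:sumGB}, \ref{thm:sat}\\
Bases for special orders & Corollary 5.4(1), Theorem 6.1 & Proposition~\ref{prop:small}\\
\bottomrule
\end{tabular}
\end{center}
The universal Gr\"obner basis of $\Aqp^{m,1}$ in Theorem~\ref{thm:unknown} appears to be new. It answers the second question of~\cite[\S8.1]{ADLT}.

\subsection{Notation}
We keep the conventions of~\cite{ADLT}. A bar marks a scalar object, and $q[k]$ and $A[:,k]$ denote an entry and a column. When $n=1$ we drop the index $j$. A Gr\"obner basis is \emph{universal} if it is a Gr\"obner basis for every monomial order.

\section{Tools}

\subsection{Vanishing Ideals}\label{sec:kernels}
Put $A_0=\Id$ and $p_{0j}=q_j$. Take new indeterminates $t_{ij}$ and columns $x_j$ of four new indeterminates, and consider the substitution
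\begin{equation}\label{eq:sub}
p_{ij}\longmapsto t_{ij}A_ix_j ,
\end{equation}
which leaves the camera entries unchanged. Omit $i=0$ if $\qq$ is absent, and put $A_i=\bar A_i$ if the cameras are fixed. Then \emph{each of the four ideals is the kernel of~\eqref{eq:sub}}. Indeed, \eqref{eq:sub} parametrizes a dense subset of the variety, so it kills a multihomogeneous polynomial exactly when that polynomial vanishes on the variety. Its kernel is multihomogeneous because distinct multidegrees are sent to distinct multidegrees in the $A_i$ and $t_{ij}$.

In particular the four ideals are prime. Eliminating the variables of all points but the $j$th leaves a copy of the ideal for $n=1$, which we call the $j$th \emph{one-point ideal}.

\begin{definition}
A \emph{stack} is a finite list $\bB=(B_i)$ of matrices with four columns, each of which is either scalar or filled with its own distinct indeterminates. Let $\CC[\bB]$ be the polynomial ring in these indeterminates and $K$ its fraction field. The rows of $B_i$ form \emph{block} $i$. To each row $r$ we attach its vector of entries $a_r$ and a new variable $y_r$, and we write $p_i$ for the column of the $y_r$ in block $i$. The ideal $I(\bB)$ is the kernel of the $\CC[\bB]$-algebra map
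\[
\varphi_\bB:\CC[\bB][y]\to\CC[\bB][x,t],\qquad p_i\mapsto t_iB_ix .
\]
\end{definition}

Thus
\[
\Ap^{m,1}=I(\bA),\quad \Aqp^{m,1}=I(\Id,\bA),\quad
\Abarp^{m,1}=I(\bar\bA),\quad \Abarqp^{m,1}=I(\Id,\bar\bA).
\]

\subsection{Universal Gr\"obner Bases}
The next statement is an algebraic form of the criterion of Huang and Larson~\cite[Theorem 2.7]{HL}. Our proof combines Newton interpolation with a compression of the kind used by Alon~\cite{Alon} and Frankl~\cite{Fra} for the Sauer--Shelah lemma.

\begin{proposition}\label{prop:criterion}
Let $I\subset\CC[z_1,\dots,z_N]$ be an ideal, and let $F\subset I$ be a finite set of nonzero polynomials of degree at most one in each variable. Suppose that $I\cap\CC[S]=0$ for every set of variables $S$ such that $F\cap\CC[S]=\emptyset$. Then $F$ is a universal Gr\"obner basis of $I$.
\end{proposition}

\begin{proof}
Fix a monomial order and write $z^{\lambda_f}$ for the leading monomial of $f$. Fix $D\ge1$, let $Q=\{0,\dots,D\}^N$, and let $V$ be the span of the monomials $z^\beta$ with $\beta\in Q$. For $\beta\in Q$ and $f\in F$, put
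\[
S_\beta=\{z_i:\beta_i<D\},\qquad Q_f=\{\beta\in Q: f\in\CC[S_\beta]\},\qquad U=\bigcup_{f\in F}Q_f .
\]
Each $Q_f$ is a box with a corner at the origin, and $z^\beta f\in I\cap V$ for $\beta\in Q_f$. We claim that
\begin{equation}\label{eq:count}
\dim (I\cap V)\ \le\ |U|\ \le\ \Big|\bigcup_{f\in F}(\lambda_f+Q_f)\Big| .
\end{equation}
This suffices. The left side counts all leading monomials of elements of $I\cap V$, and the right side counts those of the elements $z^\beta f$. So each of these monomials is divisible by some $z^{\lambda_f}$, and every element of $I$ lies in $V$ once $D$ is large.

\emph{The second inequality.} Slide each box $\lambda_f+Q_f$ parallel to the first axis until it meets the hyperplane $\beta_1=0$. On each line parallel to that axis, a union of intervals is replaced by one interval as long as the longest of them. Hence the union of the boxes does not grow. Doing this for every axis in turn produces $U$.

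\emph{The first inequality.} Take indeterminates $c_{i,k}$ for $1\le i\le N$ and $0\le k<D$, and set
\[
g_\beta=\prod_{i=1}^N\ \prod_{0\le k<\beta_i}(z_i-c_{i,k})\ \in\ (\CC[z]/I)[c]\qquad(\beta\in Q).
\]
These elements lie in $\big(V/(I\cap V)\big)\otimes\CC[c]$, a free $\CC[c]$-module of rank $|Q|-\dim(I\cap V)$. It is therefore enough to show that the $g_\beta$ with $\beta\notin U$ are linearly independent over $\CC[c]$.

Suppose that $\sum_{\alpha\in Q\setminus U}\mu_\alpha(c)\,g_\alpha=0$ is a nontrivial relation. Choose $\beta$ coordinatewise minimal with $\mu_\beta\ne0$, and substitute $c_{i,\beta_i}\mapsto z_i$ for all $z_i\in S_\beta$. Any other $\alpha$ with $\mu_\alpha\neq0$ has $\alpha_i>\beta_i$ for some $i$, so $g_\alpha$ becomes zero. The element $g_\beta$ is unchanged, and it is a nonzerodivisor because each factor is, up to sign, monic in some $c_{i,k}$. So $\mu_\beta$ becomes zero in $(\CC[z]/I)[c]$. But the substitution only renames some variables of $\mu_\beta$ as the variables in $S_\beta$, and $I\cap\CC[S_\beta]=0$ because $\beta\notin U$. This is a contradiction.
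\end{proof}

\subsection{Generic Cameras}
Following~\cite{ADLT}, an arrangement $\bar\bA$ is \emph{minor generic} if the matrix $(\bar A_1^\top|\cdots|\bar A_m^\top)$ has no vanishing $4\times4$ minor, and \emph{ultra minor generic} if it has no vanishing minor of any size. For stacks, one notion covers both.

\begin{definition}
A stack is \emph{generic} if any four or fewer of its rows are linearly independent over $K$.
\end{definition}

The symbolic stacks $\bA$ and $(\Id,\bA)$ are generic. The stack $\bar\bA$ is generic exactly when the arrangement is minor generic. The stack $(\Id,\bar\bA)$ is generic exactly when the arrangement is ultra minor generic, as one sees by expanding along the rows of $\Id$. The next lemma is a form of~\cite[Lemma 3.6]{APT} and~\cite[Theorem 2.8]{ADLT}.

\begin{lemma}\label{lem:move}
Suppose $\bar\bA$ has pairwise distinct centers, and let $\bB$ be $\bar\bA$ or $(\Id,\bar\bA)$. Then there are invertible matrices $H_i$ such that the stack $(H_iB_i)$ is generic.
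\end{lemma}

\begin{proof}
The row spaces $W_i$ of the $B_i$ are distinct and have dimension at least three. As $H_i$ ranges over all square matrices, the rows of $H_iB_i$ range freely over $W_i$. Invertibility of the $H_i$ and independence of a given set of at most four rows are Zariski-open conditions, so it suffices to satisfy them one at a time.

If the given rows lie in one block, take $H_i$ to be the identity. Otherwise two of them lie in blocks $i$ and $j$ with $W_i\not\subset W_j$. Choose the first of these in $W_i\setminus W_j$, and leave the second for last. The at most two other rows can be chosen in turn outside the span of their predecessors. The span so far has dimension at most three and is not contained in $W_j$, so it does not contain $W_j$. Choose the last row in $W_j$ outside this span.
\end{proof}

\section{$\Ap^{m,1}$, $\Aqp^{m,1}$: Unknown cameras and one world point}

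To a stack $\bB$ we attach the matrix $\Phi(\bB)$ whose first four columns hold the $B_i$, and which has one more column for each block, holding $p_i$. For example,
\[
\Phi(\Id,\bA)=\begin{pmatrix}
\Id&q&0&\cdots&0\\
A_1&0&p_1&\cdots&0\\
\vdots&\vdots&&\ddots&\\
A_m&0&0&\cdots&p_m
\end{pmatrix}.
\]
For a set of rows $R$, let $R_i$ be its part in block $i$, and define its \emph{excess} to be
\[
e(R)=|R|-\#\{i:R_i\ne\emptyset\}.
\]
Let $\Phi_R$ be the submatrix with rows $R$ that keeps the first four columns and the columns of the blocks met by $R$. It is square when $e(R)=4$, and we then put $f_R=\det\Phi_R$. If some $R_i$ is a single row $r$, then
\begin{equation}\label{eq:bump}
f_R=\pm\, y_r\,f_{R\setminus\{r\}} .
\end{equation}

\begin{definition}
A \emph{focal} of $\bB$ is a determinant $f_R$ such that $e(R)=4$ and no $R_i$ is a single row.
\end{definition}

For the stack $\bA$ the possible block sizes are $(3,3)$, $(3,2,2)$ and $(2,2,2,2)$. These give the classical \emph{2-, 3- and 4-focals}. (In~\cite{ADLT} these names also cover redundant multiples as in~\eqref{eq:bump}. For blocks of other sizes, compare the Grassmann tensors of~\cite{HS}.) The stack $(\Id,\bA)$ has further focals, with $R_0\ne\emptyset$, which we call \emph{world focals}.

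\begin{example}
All four rows of $\Id$ and two rows of $A_i$ give, up to sign, a $2\times2$ minor of $(A_iq\ \ p_i)$. The last three rows of $\Id$ and all rows of $A_i$ give $\pm\det(A_i[:,1]\ \ A_iq\ \ p_i)$.
\end{example}

Every $f_R$ lies in $I(\bB)$, because $\varphi_\bB(\Phi_R)$ annihilates the nonzero vector with entries $x[1],\dots,x[4]$ and $-1/t_i$. Laplace expansion gives
\begin{equation}\label{eq:laplace}
f_R=\sum_T\pm\det(a_r:r\in R\setminus T)\prod_{r\in T}y_r ,
\end{equation}
where $T$ runs over the \emph{transversals} of $R$, that is, the sets consisting of one row from each nonempty $R_i$.

All our results flow from the following theorem.

\begin{theorem}\label{thm:key}
The focals of a generic stack $\bB$ form a universal Gr\"obner basis of $I(\bB)$.
\end{theorem}

For unknown cameras it has the following consequence. Let $M\subset\CC[\bA,\qq,\pp]$ be the ideal generated by the $2\times2$ minors of the matrices $(A_iq\ \ p_i)$ for $1\le i\le m$.

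\begin{theorem}\label{thm:unknown}
The 2-, 3- and 4-focals form a universal Gr\"obner basis of $\Ap^{m,1}$. Together with the world focals, they form a universal Gr\"obner basis of $\Aqp^{m,1}$. Moreover, for $1\le k\le4$,
\[
\Aqp^{m,1}=M+\Ap^{m,1}=M:q[k].
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We apply Proposition~\ref{prop:criterion}. The focals are nonzero by~\eqref{eq:laplace} and genericity. They have degree at most one in each variable, since each variable occupies a single entry of $\Phi(\bB)$. Let $S$ be a set of variables such that $\CC[S]$ contains no focal. We must show that $\varphi=\varphi_\bB$ sends $S$ to an algebraically independent family over $\CC$.

A scalar row has one variable, $y_r$, and a symbolic row has five. Let $R$ be the set of rows all of whose variables lie in $S$. Then $e(R)\le3$. Otherwise a minimal subset of $R$ with excess at least four would have excess exactly four and no single-row block, and it would give a focal in $\CC[S]$.

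\emph{Rows in $R$.} Choose a transversal $T$ of $R$, so that $|R\setminus T|\le3$. By genericity, the rows in $R\setminus T$ are independent and their span contains no row of $T$. Since $K$ is infinite, there is $\xi\in K^4$ with
\[
a_r\xi=0\quad(r\in R\setminus T),\qquad a_r\xi\ne0\quad(r\in T).
\]
For $r\in R_i$, the differential of $\varphi(y_r)=t_i\,a_rx$ at $x=\xi$, $t=(1,\dots,1)$ is
\[
a_r\,dx+(a_r\xi)\,dt_i .
\]
Each differential with $r\in T$ contains a $dt_i$ that occurs in no other, and those with $r\in R\setminus T$ are independent. By the Jacobian criterion, the $\varphi(y_r)$ with $r\in R$ are algebraically independent over $K$. Hence the images of all the variables of the rows in $R$ are algebraically independent over $\CC$. They lie in the field $L=\CC(x,\,t,\,a_r:r\in R)$.

\emph{Rows outside $R$.} Such a row contributes nothing to $S$ if it is scalar, and at most four of its five variables if it is symbolic. The images of those five variables are
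\[
a_r[1],\quad a_r[2],\quad a_r[3],\quad a_r[4],\quad \sum_{k=1}^4t_i\,x[k]\,a_r[k].
\]
These are linear forms over $L$ in the indeterminates $a_r[k]$, and any four of them are linearly independent because each $t_i\,x[k]$ is nonzero. Different rows use different indeterminates. So the remaining variables of $S$ map to linearly independent linear forms in indeterminates over $L$, and such forms are algebraically independent over $L$.

Together the two steps show that $\varphi(S)$ is algebraically independent over $\CC$.
\end{proof}

To relate the world focals to $M$ we need one column operation.

\begin{lemma}\label{lem:world}
For the stack $(\Id,\bA)$, if $e(R)=4$ and $R_0\ne\emptyset$, then $f_R\in M$.
\end{lemma}

\begin{proof}
In $\Phi_R$, subtract $q[k]$ times column $k$ from the column of block $0$, for $k=1,\dots,4$. That column now has entry $0$ in the rows of $R_0$ and entry $-a_rq$ in every other row $r$. Suppose $R$ meets $h$ camera blocks, and expand $f_R$ along the last $h+1$ columns. A nonzero maximal minor of these columns uses no row of $R_0$ and at least one row from each of the $h$ camera blocks. So it uses two rows from one block $i$ and one row from each of the others. Up to sign, it is then a monomial times a $2\times2$ minor of $(A_iq\ \ p_i)$.
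\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
The Gr\"obner bases come from Theorem~\ref{thm:key} for the stacks $\bA$ and $(\Id,\bA)$. Put $I=\Aqp^{m,1}$. We have $M\subset I$, and the world focals lie in $M$ by Lemma~\ref{lem:world}. Hence $I=M+\Ap^{m,1}$. If $f_R$ is a 2-, 3- or 4-focal, add row $k$ of $\Id$ to $R$. Then~\eqref{eq:bump} and Lemma~\ref{lem:world} give $q[k]f_R\in M$. Since $I$ is prime and does not contain $q[k]$,
\[
I\subset M:q[k]\subset I:q[k]=I. \qedhere
\]
\end{proof}

\section{$\Abarp^{m,1}$, $\Abarqp^{m,1}$: Known cameras and one world point}

In this section all focals are specialized to a camera arrangement $\bar\bA$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item If $\bar\bA$ is minor generic, the 2-, 3- and 4-focals form a universal Gr\"obner basis of $\Abarp^{m,1}$. If $\bar\bA$ is ultra minor generic, these and the world focals form a universal Gr\"obner basis of $\Abarqp^{m,1}$.
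\item If $\bar\bA$ has pairwise distinct centers, the 2- and 3-focals generate $\Abarp^{m,1}$. Together with the $2\times2$ minors of the matrices $(\bar A_iq\ \ p_i)$, they generate $\Abarqp^{m,1}$.
\end{enumerate}
\end{theorem}

The redundancy of the 4-focals is classical~\cite{FM}. Here is a proof at the level of ideals.

\begin{lemma}\label{lem:four}
For any camera arrangement $\bar\bA$, every 4-focal lies in the ideal generated by the 3-focals.
\end{lemma}

\begin{proof}
Let $f_R$ be a 4-focal involving camera $i$, let $u$ be the row of $\bar A_i$ missing from $R$, and put $R'=R\cup\{u\}$. As $\bar A_i$ has rank three, there is $v\in\CC^4$ with $a_uv=1$ and $a_rv=0$ for $r\in R_i$. The column $(a_rv)_{r\in R'}$ is a combination of the columns of the $9\times8$ matrix $\Phi_{R'}$. Appending it and expanding along it gives
\[
0=\sum_{r\in R'}\pm(a_rv)\,f_{R'\setminus\{r\}} .
\]
The term $r=u$ is $\pm f_R$, and the terms with $r\in R_i$ vanish. Every other term has block sizes $3,2,2,1$, so it is a multiple of a 3-focal by~\eqref{eq:bump}.
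\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Let $\bB$ be $\bar\bA$ or $(\Id,\bar\bA)$. Part (1) is Theorem~\ref{thm:key} for $\bB$.

For (2), take a generic stack $\bB'=(H_iB_i)$ from Lemma~\ref{lem:move}. The ring automorphism $\eta:p_i\mapsto H_ip_i$ satisfies $\varphi_\bB\circ\eta=\varphi_{\bB'}$, so it carries $I(\bB')$ onto $I(\bB)$. It also carries $\Phi(\bB')$ to $\diag(H_i)\,\Phi(\bB)$. By multilinearity of the determinant in the rows, it sends each focal of $\bB'$ to a linear combination of focals of $\bB$. The focals of $\bB'$ generate $I(\bB')$ by Theorem~\ref{thm:key}, so those of $\bB$ generate $I(\bB)$. Lemma~\ref{lem:four} removes the 4-focals, and Lemma~\ref{lem:world} replaces the world focals by the $2\times2$ minors.
\end{proof}

\section{$\Abarp^{m,n}$, $\Abarqp^{m,n}$, $\Ap^{m,n}$, $\Aqp^{m,n}$: Any number of world points}

We can now prove the main results of~\cite{ADLT}. Focals are taken for each of the $n$ points, and sums of one-point ideals are formed in the full polynomial ring.

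\begin{theorem}[Generators of the triangulation ideals]\label{thm:sum}
Suppose $\bar\bA$ has pairwise distinct centers. Then each of $\Abarp^{m,n}$ and $\Abarqp^{m,n}$ is the sum of its $n$ one-point ideals. The first is generated by the specialized 2- and 3-focals, and the second by these and the $2\times2$ minors of the matrices $(\bar A_iq_j\ \ p_{ij})$.
\end{theorem}

\begin{theorem}[Gr\"obner bases of the triangulation ideals]\label{thm:sumGB}
Fix either triangulation ideal and any monomial order. If $G_1,\dots,G_n$ are Gr\"obner bases of the one-point ideals for the induced orders, then $G_1\cup\dots\cup G_n$ is a Gr\"obner basis of the triangulation ideal. In particular, under the hypotheses of Theorem~\ref{thm:known}(1), the focals listed there form universal Gr\"obner bases for every $n$.
\end{theorem}

Let $s$ be the product of the $4\times4$ minors of $(A_1^\top|\cdots|A_m^\top)$, and let $\sul$ be the product of its minors of all sizes.

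\begin{theorem}[The bundle adjustment ideals]\label{thm:sat}
Let $J_{\bA,\pp}$ and $J_{\bA,\qq,\pp}$ be the sums of the one-point ideals of $\Ap^{m,n}$ and $\Aqp^{m,n}$ respectively. Then
\[
\Ap^{m,n}=J_{\bA,\pp}:s^\infty,\qquad \Aqp^{m,n}=J_{\bA,\qq,\pp}:\sul^\infty .
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:sum} and~\ref{thm:sumGB}]
For any fixed cameras, \eqref{eq:sub} is the tensor product over $\CC$ of the $n$ one-point substitutions. A tensor product of injective linear maps is injective, so its kernel is the sum of the one-point ideals. Theorem~\ref{thm:known}(2) supplies the generators.

An S-pair within one $G_j$ reduces to zero. So does an S-pair of elements of different $G_j$, since their leading monomials are coprime. Buchberger's criterion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Write either claim as $I=J:\sigma^\infty$. The ideal $I$ is prime, contains $J$, and does not contain $\sigma$. Hence $J:\sigma^\infty\subset I$.

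Conversely, let $g\in I$. Treat $\CC[\bA]$ as the ring of coefficients, and fix a monomial order on the other variables. By~\eqref{eq:laplace}, the leading coefficient of every focal divides $\sigma$. Dividing $g$ by the focals and clearing denominators therefore gives
\[
\sigma^dg=h+\rho,\qquad h\in J,
\]
where no monomial of $\rho$ is divisible by the leading monomial of a focal. Note that $\rho\in I$.

Let $\bar\bA$ be any arrangement with $\sigma(\bar\bA)\ne0$. The specialization $\rho(\bar\bA)$ is killed by~\eqref{eq:sub}, so it lies in the corresponding triangulation ideal. The specialized focals keep their leading monomials, and they form a Gr\"obner basis of that ideal by Theorem~\ref{thm:sumGB}. Hence $\rho(\bar\bA)=0$. Such arrangements are dense, so $\rho=0$ and $g\in J:\sigma^\infty$.
\end{proof}

\begin{remark}\label{rem:fibers}
In~\cite{ADLT} the triangulation varieties are introduced as the fibers over $\bar\bA$ of the bundle adjustment varieties. For pairwise distinct centers, and so for all arrangements in the theorems of~\cite{ADLT}, this agrees with our definition. The fiber is closed and contains the graph (or image) of the imaging map of $\bar\bA$, so it contains our variety. Conversely, the generators in Theorem~\ref{thm:sum} are specializations of elements of the bundle adjustment ideal, so they vanish on the fiber.
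\end{remark}

\section{Open Problems}

Two questions from~\cite[\S8.1]{ADLT} mark the limits of our argument.
\begin{enumerate}
\item For $n>1$ the focals need not generate the bundle adjustment ideals~\cite[\S7]{ADLT}. The proof of Theorem~\ref{thm:key} breaks down because one camera row now enters $n$ equations. Which sets of variables are algebraically independent modulo these ideals, and do the minimal dependencies lead to generators?
\item Lemma~\ref{lem:move} fails when centers coincide. Is there an equally direct treatment of such arrangements, using smaller minors of $\Phi(\bB)$?
\end{enumerate}

\appendix
\section{The Gr\"obner basis for special orders}

For certain monomial orders, \cite{ADLT} uses a smaller Gr\"obner basis of $\Aqp^{m,1}$. We recover it here by discarding focals. Let $G$ consist of the 2-, 3- and 4-focals and the world focals with $R_0=\{k,\dots,4\}$ for some $k\le3$.

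For such a world focal, perform the column operation of Lemma~\ref{lem:world} and expand along the rows of $R_0$. Up to sign, $f_R$ becomes the determinant with rows
\[
\big(\,a_r[1],\ \dots,\ a_r[k-1],\ a_rq\ \big|\ 0,\dots,y_r,\dots,0\,\big),\qquad r\in R\setminus R_0 .
\]
The camera blocks have sizes $(2)$ when $k=1$, sizes $(3)$ or $(2,2)$ when $k=2$, and sizes $(3,2)$ or $(2,2,2)$ when $k=3$. Expanding these five determinants gives the five families of degrees $3$ to $7$ in~\cite[Appendix C]{ADLT}, apart from a misprinted sign in degree $6$ and misprinted row indices in degree $7$. Thus $G$ is, up to signs, the set $G_{\Aqp^{m,1}}$ of that paper.

\begin{proposition}\label{prop:small}
\leavevmode
\begin{enumerate}
\item The set $G$ is a Gr\"obner basis of $\Aqp^{m,1}$ for every monomial order such that $q[1]\,a_r[1]>\dots>q[4]\,a_r[4]$ for all camera rows $r$.
\item If $\bar\bA$ is ultra minor generic, the specialization of $G$ is a Gr\"obner basis of $\Abarqp^{m,1}$ for every monomial order with $q[1]>\dots>q[4]$.
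\end{enumerate}
\end{proposition}

The twelve orders of~\cite{ADLT} are covered, since they have $q[1]>\dots>q[4]$ and $a_r[1]>\dots>a_r[4]$.

\begin{proof}
(1) By Theorem~\ref{thm:unknown}, it suffices to show that the leading monomial of each world focal $f_R$ is divisible by that of an element of $G$. The terms of $f_R$ correspond to the matchings of rows with columns through nonzero entries of $\Phi_R$, and distinct matchings give distinct monomials.

Suppose the leading matching uses $q[k]$. It matches every other $l\in R_0$ with column $l$, and some camera row $r$ with column $k$. If some $l\in R_0$ were less than $k$, replacing $q[k]\,a_r[k]$ by $q[l]\,a_r[l]$ would give a larger term. So $k=\min R_0\le3$, and columns $1,\dots,k$ are matched with camera rows.

Let $R'$ consist of these $k$ camera rows, the rows matched with the columns of their blocks, and $R'_0=\{k,\dots,4\}$. Then $f_{R'}\in G$. Write $\init(f_R)=ww'$, where $w$ is the product of $q[k]$ and the entries matched in the camera rows of $R'$. Then $w$ is a monomial of $f_{R'}$. By the previous paragraph, the leading matching of $f_{R'}$ also uses $q[k]$, so it matches the camera rows of $R'$ with the same set of columns as $w$ does. Hence $\init(f_{R'})\,w'$ is a monomial of $f_R$, which forces $\init(f_{R'})=w$.

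(2) Extend the order to $\CC[\bA,\qq,\pp]$ by comparing the $(\qq,\pp)$-parts of monomials first. Then (1) applies. No coefficient in~\eqref{eq:laplace} vanishes at $\bar\bA$, so the leading monomial of a specialized focal is the $(\qq,\pp)$-part of its symbolic leading monomial. The divisibilities found above therefore persist, and Theorem~\ref{thm:known}(1) finishes the proof.
\end{proof}

\end{document}
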